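# Whitney's theorem for metric spaces and the isometries of Lipschitz-free spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the complete metric spaces $M$ for which every surjective linear isometry $\mathcal F(M)\to\mathcal F(N)$ is, up to sign, induced by a dilation. They are exactly the spaces that cannot be metrically separated by at most two points. No assumption on extreme points is needed. In particular, all Banach spaces and all connected complete Riemannian manifolds of dimension at least two are Lipschitz-free rigid. We also show that every complete metric space can be made Lipschitz-free rigid by adding one point. This answers the three questions of Cúth, Doucha and Titkos.

## 1. Introduction

Scalars are real. A metric space and its completion have the same Lipschitz-free space, so **all metric spaces are assumed complete**, with at least two points.

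A surjective linear isometry $T:\mathcal F(M)\to\mathcal F(N)$ is *standard* if there are a bijection $\varphi:M\to N$ and $c\ne0$ such that
$$T(\delta_x-\delta_y)=c\,(\delta_{\varphi(x)}-\delta_{\varphi(y)})\qquad(x,y\in M).$$
Then $d(x,y)=|c|\,d(\varphi(x),\varphi(y))$, so $\varphi$ is a dilation. Following [CDT], $M$ is *Lipschitz-free rigid* if every surjective linear isometry of $\mathcal F(M)$ onto itself is standard. We write
$$[x,y]=\{t\in M:d(x,t)+d(t,y)=d(x,y)\}.$$

### Known results

Rigidity was previously known for the following spaces.

* Uniformly concave spaces, by Mayer-Wolf [MW] and Weaver [We, Theorem 3.55]. Aliaga, Pernecká and Smith [APS, Theorem 3.6] extended this to concave spaces, those in which $[x,y]=\{x,y\}$ for all $x,y$.
* Finite spaces whose canonical graph is 3-connected, by Alexander, Fradelizi, García-Lirola and Zvavitch [AFGZ], using Whitney's theorem on graphs [Wh].
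* Spaces in which the preserved extreme molecules are the edges of a 3-connected graph with dense vertex set. This is the main rigidity theorem of Cúth, Doucha and Titkos [CDT, Section 4]. They deduce that every metric space embeds in a rigid space with three more points.
* Certain spaces with a truncated metric $\min\{1,d\}$, by Cúth and Kalenda [CK].

To my knowledge, all previous rigidity proofs rely on extreme points of the unit ball. They therefore do not apply to geodesic spaces, where that ball has none. The paper [CDT] ends with three questions.

1. Is there a rigid space in which the endpoints of preserved extreme molecules are not dense?
2. Is $\mathbb R^d$, $d\ge2$, rigid for the Euclidean or the Manhattan distance?
3. Does every metric space embed in a rigid space with only one more point?

### New results

**Definition.** A finite set $F\subset M\setminus\{x,y\}$ *separates* $x$ from $y$ if there is a partition $M\setminus F=A\sqcup B$ with $x\in A$, $y\in B$ and
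$$[u,v]\cap F\neq\emptyset\qquad\text{for all }u\in A,\ v\in B.\tag{1}$$
Distinct points are *inseparable* if no set of at most two points separates them. The space $M$ is *3-connected* if any two distinct points are inseparable.

**Theorem A.** *The following are equivalent.*

1. *$M$ is 3-connected.*
2. *For every $N$, every surjective linear isometry $\mathcal F(M)\to\mathcal F(N)$ is standard.*

*In particular, every 3-connected metric space is Lipschitz-free rigid.*

This follows from a statement about a single pair of points. A *dipole* is a nonzero multiple of some $\delta_p-\delta_q$ with $p\ne q$.

**Theorem B.** *Distinct points $x,y\in M$ are inseparable if and only if $T(\delta_x-\delta_y)$ is a dipole for every $N$ and every surjective linear isometry $T:\mathcal F(M)\to\mathcal F(N)$.*

**Corollary C.**

* (a) *Suppose that a dense subset of $M$ is the vertex set of a graph which stays connected after deleting at most two vertices, and whose edges $uv$ satisfy $[u,v]=\{u,v\}$. Then $M$ is 3-connected.*
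* (b) *Suppose that a dense subset of $M$ stays topologically connected after deleting at most two points. Then $M$ is 3-connected.*
* (c) *A length space is 3-connected if and only if it stays topologically connected after deleting at most two points.*
* (d) *For Banach spaces $X,Y$, the spaces $\mathcal F(X)$ and $\mathcal F(Y)$ are linearly isometric if and only if $X$ and $Y$ are.*

Part (a) shows that Theorem A contains the rigidity theorem of [CDT] and the concave case. Part (b) gives rigidity of every closed convex set of dimension at least two in a Banach space. It also covers every connected manifold of dimension at least two with *any* compatible complete metric, including Carnot groups with the Carnot–Carathéodory distance. So Question 2 has a positive answer for every norm. Since $\mathcal F(\mathbb R^2)$ has no extreme molecules, so does Question 1.

Condition 2 of Theorem A allows all targets $N$. Rigidity for $N=M$ alone is strictly weaker [CDT, Section 7], and Question 3 needs a further argument.

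**Theorem D.** *Every complete metric space embeds isometrically in a Lipschitz-free rigid space with exactly one more point.*

The idea behind Theorem B is to transport a bump function from $M$ to $N$ by the isometry, and to multiply $\mu=T(\delta_x-\delta_y)$ by it there. Connectivity of $M$ forces the product to be a scalar multiple of $\mu$. The transported function is then constant on the support of $\mu$. This happens for so many functions that the support has only two points.

## 2. Preliminaries

We write $L(f)$ for the Lipschitz constant, $\mathrm{Lip}_b$ for the bounded Lipschitz functions, and $B(z,r)$ for open balls. Put $\Delta f(s,t)=(f(s)-f(t))/d(s,t)$ for $s\neq t$. A *truncation* of $f$ is a function $\max(-n,\min(f,n))$ with $n\in\mathbb N$.

The space $\mathcal F(M)$ is the completion of the finite sums $\sum a_i\delta_{x_i}$ with $\sum a_i=0$, under the norm $\|\lambda\|=\sup_{L(f)\le1}\langle\lambda,f\rangle$. Its dual is $\mathrm{Lip}(M)$ modulo constants, or equivalently the space $\mathrm{Lip}_0(M)$ of Lipschitz functions vanishing at a base point. Pointwise convergence with bounded Lipschitz constants implies weak\* convergence.

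### Supports

For $\lambda\in\mathcal F(M)$, let $\operatorname{supp}\lambda$ be the set of $p\in M$ such that, for every $r>0$, some Lipschitz $f$ vanishing outside $B(p,r)$ has $\langle\lambda,f\rangle\ne0$.

We use the intersection theorem of Aliaga, Pernecká, Petitjean and Procházka [APPP, Theorem 2.1]. Fix a base point $0$ in the complete space $M$, and put $\mathcal F_M(K)=\overline{\operatorname{span}}\{\delta_t-\delta_0:t\in K\}$. The theorem says that $\bigcap_i\mathcal F_M(K_i)=\mathcal F_M(\bigcap_iK_i)$ for every family of closed sets $K_i$. It implies:

**(S)** *If $f\in\mathrm{Lip}(M)$ is constant on $\operatorname{supp}\lambda$, then $\langle\lambda,f\rangle=0$.*

Indeed, choose $0\in\operatorname{supp}\lambda$ if this set is nonempty. By Hahn–Banach, each $p\notin\operatorname{supp}\lambda$ is the centre of an open ball $B_p$ with $\lambda\in\mathcal F_M(M\setminus B_p)$. Hence $\lambda\in\mathcal F_M(\operatorname{supp}\lambda)$.

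In particular, a nonzero element has at least two points in its support. An element supported in $\{x,y\}$ is a multiple of $\delta_x-\delta_y$.

### Chains

Put
$$e_{uv}(t)=d(u,t)+d(t,v)-d(u,v)\ge0 .$$
A *step* $(u,v)$ *avoids* $W\subset M$ if $\inf_We_{uv}>0$. We allow $u=v$. A *chain* from $x$ to $y$ is a sequence $x=u_0,\dots,u_n=y$ with $n\geq1$. Its length is $\sum d(u_{i-1},u_i)$. It avoids $W$ if all its steps $(u_{i-1},u_i)$ do. A chain that avoids two sets avoids their union.

A finite set $F\subset M\setminus\{x,y\}$ separates $x$ from $y$ exactly when no chain from $x$ to $y$ avoids $F$. Indeed, under (1), a chain avoiding $F$ cannot leave $A$. Conversely, take $A$ to be the set of endpoints of chains that start at $x$ and avoid $F$.

We need three elementary facts.

* **(C1)** A chain avoiding $z$ avoids $B(z,r)$ for small $r$, because $e_{uv}$ is continuous.
* **(C2)** The triangle inequality gives $e_{ut}(s),\,e_{tv}(s)\ge e_{uv}(s)-e_{uv}(t)$. So if $(u,v)$ avoids $W$, then $(u,t)$ and $(t,v)$ avoid $W$ whenever $e_{uv}(t)$ is small enough, in particular when $t\in[u,v]$.
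* **(C3)** If $t\in B(z,r)$, then $(z,t)$ and $(t,z)$ avoid $M\setminus B(z,2r)$, because $e_{zt}(s)\ge2d(z,s)-2d(z,t)$.

## 3. Two analytic lemmas

Let $T:\mathcal F(M)\to\mathcal F(N)$ be a surjective linear isometry, and fix a base point $0\in N$. For $f\in\mathrm{Lip}(M)$ define $\hat f\in\mathrm{Lip}_0(N)$ by
$$\langle T\lambda,\hat f\rangle=\langle\lambda,f\rangle\qquad(\lambda\in\mathcal F(M)).$$
The map $f\mapsto\hat f$ is linear, and $L(\hat f)=L(f)$.

**Lemma 1.** *Suppose that a chain of length $\ell$ from $x$ to $y$ avoids a nonempty set $W$, and put $\mu=T(\delta_x-\delta_y)$. Let $f_1,f_2\in\mathrm{Lip}(M)$ vanish outside $W$, and let $g_i$ be a truncation of $\hat f_i$. Then*

* (a) $|\langle\mu,g_1h\rangle|\le\ell\,\|g_1\|_\infty L(h)$ *for all* $h\in\mathrm{Lip}_b(N)$;
* (b) $\langle\mu,g_1g_2\rangle=0$.

*Proof.* By summing over the steps, we may assume that the chain is a single step $(x,y)$ with $\ell=d(x,y)>0$. Let $\eta=\inf_We_{xy}>0$. We use a function introduced by Ivakhno, Kadets and Werner [IKW]:
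$$k(t)=\ell\,\frac{d(t,y)}{d(t,x)+d(t,y)} .$$
It satisfies $k(x)-k(y)=\ell$. We have
$$|d(s,y)d(t,x)-d(t,y)d(s,x)|\le\big(d(s,x)+d(s,y)\big)\,d(s,t),$$
and the same with $s,t$ interchanged. Therefore
$$|\Delta k(s,t)|\le\frac{\ell}{\ell+\max\{e_{xy}(s),e_{xy}(t)\}} .$$
This is always at most $1$, and it is at most $\ell/(\ell+\eta)$ if $s$ or $t$ lies in $W$. If neither lies in $W$, then $\Delta f_i(s,t)=0$.

Hence there is $\alpha>0$ with $L(k\pm\alpha f_i)\le1$ for $i=1,2$. It follows that $L(\hat k\pm\alpha\hat f_i)\le1$. So, at every pair of distinct points of $N$,
$$\alpha|\Delta g_i|\le\alpha|\Delta\hat f_i|\le1-|\Delta\hat k|.\tag{2}$$

Suppose that $\psi\in\mathrm{Lip}(N)$ satisfies $|\Delta\psi|\le a+b(1-|\Delta\hat k|)$ for constants $a,b\ge0$. Then $L(b\hat k\pm\psi)\le a+b$. Since $\langle\mu,\hat k\rangle=\ell=\|\mu\|$, we get $b\ell\pm\langle\mu,\psi\rangle\le(a+b)\ell$. Thus
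$$|\langle\mu,\psi\rangle|\le a\ell .$$
Now $|\Delta(g_1h)|\le\|g_1\|_\infty|\Delta h|+\|h\|_\infty|\Delta g_1|$. By (2), we may take $a=\|g_1\|_\infty L(h)$ for $\psi=g_1h$, and $a=0$ for $\psi=g_1g_2$. ∎

The next lemma turns estimate (a) into an element of $\mathcal F(N)$, even if $N$ is unbounded. The cut-off argument is like the one in [AP, Section 3].

**Lemma 2.** *Let $\mu\in\mathcal F(N)$ and $g\in\mathrm{Lip}_b(N)$. Suppose that $|\langle\mu,gh\rangle|\le CL(h)$ for all $h\in\mathrm{Lip}_b(N)$. Then there is $\nu\in\mathcal F(N)$ such that*
$$\langle\nu,h\rangle=\langle\mu,gh\rangle\qquad(h\in\mathrm{Lip}_b(N)).$$
*Moreover, $\operatorname{supp}\nu\subset\operatorname{supp}\mu$. If $\nu=c\mu$ for some $c\in\mathbb R$, then $g=c$ on $\operatorname{supp}\mu$.*

*Proof.* Let $\chi_n(p)=\min\{1,(2-d(p,0)/n)^+\}$. For $h\in\mathrm{Lip}_0(N)$ we have $\|\chi_nh\|_\infty\le2nL(h)$ and $L(\chi_nh)\le3L(h)$. The functional $\nu_n(h)=\langle\mu,g\chi_nh\rangle$ is pointwise continuous on the unit ball of $\mathrm{Lip}_0(N)$. By the Krein–Šmulian theorem, $\nu_n\in\mathcal F(N)$.

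Suppose that $(\nu_n)$ is not Cauchy. Then there are $\varepsilon>0$, integers $n_j<m_j$ with $2m_j<n_{j+1}$, and $h_j$ in the unit ball of $\mathrm{Lip}_0(N)$, such that
$$\langle\mu,g\psi_j\rangle>\varepsilon,\qquad\text{where }\psi_j=(\chi_{m_j}-\chi_{n_j})h_j .$$
The $\psi_j$ are bounded, 6-Lipschitz and disjointly supported. So $\psi_1+\dots+\psi_J$ is 12-Lipschitz. This gives $J\varepsilon\le12C$ for every $J$, which is absurd.

Let $\nu=\lim\nu_n$. If $h\in\mathrm{Lip}_0(N)$ is bounded, then $g\chi_nh\to gh$ pointwise with bounded Lipschitz constants. Hence $\langle\nu,h\rangle=\langle\mu,gh\rangle$. For constant $h$ both sides vanish, the right side by hypothesis. This proves the formula.

If $h$ vanishes outside a ball, so does $gh$. This gives the inclusion of supports.

Finally, suppose that $\nu=c\mu$ and $g(p)\ne c$. Choose a ball $B$ around $p$ on which $|g-c|\ge\gamma>0$. Every Lipschitz $\psi$ vanishing outside $B$ equals $(g-c)h$, where
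$$h=\frac{\psi\,(g-c)}{\max\{|g-c|,\gamma\}^2}\in\mathrm{Lip}_b(N).$$
So $\langle\mu,\psi\rangle=\langle\nu-c\mu,h\rangle=0$, and $p\notin\operatorname{supp}\mu$. ∎

## 4. Deleting a small ball

Fix inseparable points $x,y\in M$. For $z\in M\setminus\{x,y\}$ and $r>0$ put
$$K(z,r)=\{w\in M:\text{no chain from $x$ to $y$ avoids }B(z,r)\cup\{w\}\}.$$
These sets contain $x$ and $y$, are closed by (C1), and decrease as $r\downarrow0$. Inseparability and (C1) give
$$\bigcap_{r>0}K(z,r)=\{x,y\}.\tag{3}$$
Call $z$ *exceptional* if $K(z,r)\ne\{x,y\}$ for every $r>0$. The following lemma takes the place of Menger's theorem. It needs no local compactness.

**Lemma 3.** *There are at most two exceptional points.*

*Proof.* **Step 1.** *If $z$ is exceptional, then one of $x,y$ is an accumulation point of $K(z,r)$ for every $r>0$.*

For small $r$, some chain from $x$ to $y$ avoids $B(z,r)$. Let $\ell$ be its length. Any $w\in K(z,r)$ lies in $[u,v]$ for some step $(u,v)$ of this chain. Inserting $w$ between $u$ and $v$ preserves the length, and by (C2) the new chain still avoids $B(z,r)$.

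By repetition, every finite subset of $K(z,r)$ lies among the vertices of a chain of length $\ell$. So an $\varepsilon$-separated subset of $K(z,r)$ has at most $1+\ell/\varepsilon$ points. As $M$ is complete, $K(z,r)$ is compact for small $r$.

Choose $w_n\in K(z,1/n)\setminus\{x,y\}$. A subsequence converges, and by (3) its limit is $x$ or $y$. This proves Step 1.

By the symmetry between $x$ and $y$, it now suffices to rule out distinct $z_1,z_2\notin\{x,y\}$ such that $x$ is an accumulation point of every $K(z_i,r)$. Suppose that such points exist. From now on, $5r$ is smaller than all mutual distances of $x,y,z_1,z_2$.

**Step 2.** *There is a chain $Q_1$ from $z_1$ to $y$ avoiding $\{x,z_2\}$. Likewise, there is a chain $Q_2$ from $z_2$ to $y$ avoiding $\{x,z_1\}$.*

Pick $w\in K(z_1,r)\setminus\{x,y\}$. By inseparability, some chain $x=u_0,\dots,u_n=y$ avoids $\{w,z_2\}$. Take one with $n$ minimal. Every step but the first avoids $x$. Indeed, if $x\in[u_{i-1},u_i]$ with $i\ge2$, then $x,u_i,\dots,u_n$ has fewer steps and avoids $\{w,z_2\}$ by (C2).

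Since $w\in K(z_1,r)$, some step $(u_{i-1},u_i)$ does not avoid $B(z_1,r)$. So there are $t\in B(z_1,r)$ with $e_{u_{i-1}u_i}(t)$ arbitrarily small. When this number is small enough, $(t,u_i)$ avoids $z_2$ by (C2). It also avoids $x$. For $i\ge2$ this follows from (C2), and for $i=1$ from the identity
$$e_{tu_1}(x)=2d(x,t)-e_{xu_1}(t).$$
By (C3), the chain $Q_1=(z_1,t,u_i,\dots,u_n)$ is as required. The construction of $Q_2$ is the same.

**Step 3.** Decrease $r$ so that $Q_1$ avoids $B(x,r)\cup B(z_2,r)$ and $Q_2$ avoids $B(x,r)\cup B(z_1,r)$. Choose
$$w_i\in K(z_i,r)\cap B(x,r),\qquad w_i\ne x\qquad(i=1,2).$$
Take a chain from $x$ to $y$ avoiding $\{w_1,w_2\}$. It cannot avoid $B(z_1,r)$. Let $(u,v)$ be its first step that does not avoid $B(z_1,r)\cup B(z_2,r)$.

Among the indices $i$ for which $(u,v)$ does not avoid $B(z_i,r)$, choose one with $d(u,z_i)$ minimal. By symmetry, assume that it is $i=1$. Choose $t\in B(z_1,r)$ with $e_{uv}(t)$ small enough for the two uses of (C2) that follow.

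By (C2), $(u,t)$ avoids $w_2$. We claim that it also avoids $B(z_2,r)$. If $(u,v)$ avoids this ball, use (C2). Otherwise $d(u,z_2)\ge d(u,z_1)$, and for $s\in B(z_2,r)$ we get
$$e_{ut}(s)\ge\big(d(u,z_2)-r\big)+\big(d(z_1,z_2)-2r\big)-\big(d(u,z_1)+r\big)\ge r .$$

Now follow the chosen chain from $x$ to $u$, step to $t$, step to $z_1$, and follow $Q_1$ to $y$. By the above and (C3), this chain avoids $B(z_2,r)\cup\{w_2\}$. This contradicts $w_2\in K(z_2,r)$. ∎

## 5. Proofs of Theorems A and B and Corollary C

### Theorem B: inseparable pairs go to dipoles

Let $x,y$ be inseparable, and let $T:\mathcal F(M)\to\mathcal F(N)$ be a surjective linear isometry. Put
$$\mu=T(\delta_x-\delta_y),\qquad\Sigma=\operatorname{supp}\mu\subset N,$$
$$Y=\{\lambda\in\mathcal F(M):\operatorname{supp}T\lambda\subset\Sigma\},\qquad S=\bigcup_{\lambda\in Y}\operatorname{supp}\lambda\subset M .$$

**Claim.** *If $z\in S\setminus\{x,y\}$ and $r>0$, then $K(z,r)\cap S\not\subset\{x,y\}$.*

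Suppose that $K(z,r)\cap S\subset\{x,y\}$. Then $z\notin K(z,r)$, so some chain from $x$ to $y$ avoids $B(z,r)$. Let $f\in\mathrm{Lip}(M)$ vanish outside $B(z,r)$, and let $g$ be a truncation of $\hat f$. Lemmas 1(a) and 2 give $\nu\in\mathcal F(N)$ with $\operatorname{supp}\nu\subset\Sigma$ and $\langle\nu,h\rangle=\langle\mu,gh\rangle$ for all $h\in\mathrm{Lip}_b(N)$. Thus $T^{-1}\nu\in Y$, and so $\operatorname{supp}T^{-1}\nu\subset S$.

We show that also $\operatorname{supp}T^{-1}\nu\subset K(z,r)$. Let $w\notin K(z,r)$. By (C1), some chain from $x$ to $y$ avoids $W=B(z,r)\cup B(w,s)$ for some $s>0$. Let $f_2\in\mathrm{Lip}(M)$ vanish outside $B(w,s)$, and let $h_n$ be the truncation of $\hat f_2$ at level $n$. By Lemma 1(b),
$$\langle T^{-1}\nu,f_2\rangle=\langle\nu,\hat f_2\rangle=\lim_n\langle\nu,h_n\rangle=\lim_n\langle\mu,gh_n\rangle=0 .$$
So $w\notin\operatorname{supp}T^{-1}\nu$.

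Hence $\operatorname{supp}T^{-1}\nu\subset\{x,y\}$, and $\nu$ is a scalar multiple of $\mu$. By Lemma 2, $g$ is constant on $\Sigma$. This holds for every truncation, so $\hat f$ is constant on $\Sigma$. By (S),
$$\langle\lambda,f\rangle=\langle T\lambda,\hat f\rangle=0\qquad(\lambda\in Y).$$
Since $f$ was an arbitrary Lipschitz function vanishing outside $B(z,r)$, we get $z\notin S$. This contradiction proves the Claim.

By the Claim, every point of $Z=S\setminus\{x,y\}$ is exceptional. So $|Z|\le2$ by Lemma 3, and some chain from $x$ to $y$ avoids $Z$. If $z\in Z$, this chain avoids $B(z,r)\cup Z$ for small $r$. Then $K(z,r)\cap Z=\emptyset$, contrary to the Claim.

Hence $Z=\emptyset$ and $Y\subset\mathbb R(\delta_x-\delta_y)$. Choose distinct $p,q\in\Sigma$. Then $T^{-1}(\delta_p-\delta_q)$ is a nonzero element of $Y$. So $\mu$ is a multiple of $\delta_p-\delta_q$.

### Theorem B: the converse

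We use a metric version of Whitney's twist [Wh]. Suppose that $F=\{a,b\}$, possibly with $a=b$, separates $x$ from $y$, with $A,B$ as in (1). For $u\in A$ and $v\in B$,
$$d(u,v)=\min_{w\in F}\big(d(u,w)+d(w,v)\big).\tag{4}$$
In particular, $A$ and $B$ are open. So $M_1=A\cup F$ and $M_2=B\cup F$ are complete.

Let $\sigma$ interchange $a$ and $b$ and fix all other points. Define $d'=d$ on $M_1$, and $d'(s,t)=d(\sigma s,\sigma t)$ on $M_2$. These agree on $F$. Between $A$ and $B$, define $d'$ by (4) with $d'$ in place of $d$. This is the usual gluing of two complete metric spaces along a common finite subspace. So $N=(M,d')$ is a complete metric space.

For $f:M\to\mathbb R$ put
$$Uf=f\ \text{ on }M_1,\qquad Uf=f(a)+f(b)-f\circ\sigma\ \text{ on }M_2 .$$
The two formulas agree on $F$, and $U$ is a linear involution fixing the constants. For both metrics, (4) shows that the Lipschitz constant of a function is the larger of its constants on $M_1$ and $M_2$. Hence $L_d(Uf)=L_{d'}(f)$.

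Therefore $\lambda\mapsto\lambda\circ U$ is an isometric bijection between the finitely supported elements of $\mathcal F(M)$ and those of $\mathcal F(N)$. It extends to a surjective linear isometry. It sends $\delta_x-\delta_y$ to $\delta_x+\delta_y-\delta_a-\delta_b$, which is not a dipole. ∎

### Theorem A

Theorem A follows from Theorem B and the next lemma, which is well known (compare the proof of [We, Theorem 3.55]).

**Lemma 4.** *If a surjective linear isometry $T:\mathcal F(M)\to\mathcal F(N)$ maps dipoles to dipoles, then it is standard.*

*Proof.* Fix $x_0\in M$. The dipoles $\mu_x=T(\delta_x-\delta_{x_0})$, $x\ne x_0$, are linearly independent. So their supports are distinct two-point sets, and no three of these form a triangle. For $x\ne y$, the difference $\mu_x-\mu_y$ is a dipole. Hence the supports of $\mu_x$ and $\mu_y$ share a point, and the two coefficients at that point agree.

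A family of pairwise intersecting two-point sets without a triangle has a common point, which we call $\varphi(x_0)$. Thus $\mu_x=c(\delta_{\varphi(x)}-\delta_{\varphi(x_0)})$ for a single $c\ne0$ and some map $\varphi:M\to N$.

Taking norms gives $d(x,y)=|c|\,d(\varphi(x),\varphi(y))$. So $\varphi$ is injective and $\varphi(M)$ is closed. The function $d(\cdot,\varphi(M))$ annihilates the range of $T$, so it is identically zero. Hence $\varphi$ is onto. ∎

### Corollary C

Suppose that (1) holds with $|F|\le2$ and $A,B$ nonempty. Both sets are open, so both meet every dense set. This contradicts the hypothesis of (b). It also contradicts that of (a), since by (1) no edge joins $A$ to $B$.

One direction of (c) follows from (b). For the other, let $M$ be a length space with $M\setminus F=A\sqcup B$, where $A,B$ are nonempty and open and $|F|\leq 2$. Every path from $A$ to $B$ meets $F$. This gives (4), and hence (1).

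For (d), let $\mathcal F(X)$ and $\mathcal F(Y)$ be linearly isometric. The case where both dimensions are at most one is trivial. Otherwise, (b) and Theorem A give a dilation of one space onto the other. Rescale it and apply the Mazur–Ulam theorem. The converse is clear. ∎

**Remark.** Suppose that $\mathcal F(M)$ is the strongly unique predual of $\mathrm{Lip}_0(M)$, a property announced for Lipschitz-free spaces in [ACV]. Then every surjective linear isometry $\mathrm{Lip}_0(N)\to\mathrm{Lip}_0(M)$ is an adjoint. If $M$ is 3-connected, it therefore has the form $f\mapsto c\,(f\circ\varphi-f(\varphi(0)))$ for a dilation $\varphi$. Nothing else in this paper depends on [ACV].

## 6. Proof of Theorem D

Call $o\in M$ a *cut point* if $\{o\}$ separates two points of $M$ in the sense of (1). Fix a cut point $o$ if there is one, and any point $o$ otherwise. Let $M^*=M\sqcup\{*\}$, with
$$d(x,*)=\rho(x):=\sqrt{1+d(x,o)^2}.$$
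For distinct $x,y\in M$,
$$|\rho(x)-\rho(y)|<d(x,y)<\rho(x)+\rho(y).\tag{5}$$
So $M^*$ is a complete metric space, $*$ is isolated, and $[x,*]=\{x,*\}$. In particular, $x$ and $*$ are inseparable.

Let $T$ be a surjective linear isometry of $\mathcal F(M^*)$ onto itself. By Theorem B, for $x\in M$ we can write uniquely
$$T(\delta_x-\delta_*)=c_x(\delta_{p(x)}-\delta_{q(x)}),\qquad c_x>0,\quad p(x)\neq q(x)\in M^*.$$

**Step 1.** *The numbers $c_x$ have a common value $c$, and*
$$\rho(x)=c\,d(p(x),q(x)),\qquad d(x,y)=c\,d(p(x),p(y))+c\,d(q(x),q(y)).\tag{6}$$

Let $s,t>0$. A transport plan from $s\delta_u+t\delta_{v'}$ to $s\delta_v+t\delta_{u'}$ is described by one parameter in $[0,\min(s,t)]$, and its cost is affine in that parameter. Kantorovich–Rubinstein duality therefore gives
$$\|s(\delta_u-\delta_v)-t(\delta_{u'}-\delta_{v'})\|=s\,d(u,v)+t\,d(u',v')-\min(s,t)\,\gamma^+,$$
where $\gamma=d(u,v)+d(u',v')-d(u,u')-d(v,v')$.

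For $x\ne y$, apply this to $s(\delta_x-\delta_*)-t(\delta_y-\delta_*)$ and to its image under $T$. Since $\rho(x)=c_xd(p(x),q(x))$, and likewise for $y$, we get
$$\min(s,t)\,\big(\rho(x)+\rho(y)-d(x,y)\big)=\min(c_xs,c_yt)\,\gamma^+,$$
where $\gamma$ now corresponds to $(u,v,u',v')=(p(x),q(x),p(y),q(y))$. Taking first $t$ large and then $s$ large gives
$$c_x\gamma^+=c_y\gamma^+=\rho(x)+\rho(y)-d(x,y)>0 .$$
This proves Step 1.

**Step 2: normalization.** The point $*$ is a value of $p$ or of $q$. Otherwise its indicator function would annihilate the range of $T$. It is not a value of both, since $q(x)=*=p(y)$ and (6) would give $d(x,y)=\rho(x)+\rho(y)$.

Replacing $T$ by $-T$ if necessary, we may assume that $p(M)\subset M$ and that $A=q^{-1}(*)$ is nonempty. Put $B=M\setminus A$.

For $x\in A$ we have $T^{-1}(\delta_{p(x)}-\delta_*)=c^{-1}(\delta_x-\delta_*)$. So $T^{-1}$ satisfies the same normalization, with constant $1/c$. Denote its data by $p',q',A',B'$. Then $p:A\to A'$ and $p':A'\to A$ are mutually inverse.

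If $B=\emptyset$, then $T$ maps dipoles to dipoles and is standard by Lemma 4. So assume $B\ne\emptyset$.

**Step 3: the structure of $T$ on $B$.** Let $x\in B$, and put $u=p(x)$ and $v=q(x)$. Both lie in $M$, so
$$\delta_x-\delta_*=c\,T^{-1}(\delta_u-\delta_v)=\delta_{p'(u)}-\delta_{q'(u)}-\delta_{p'(v)}+\delta_{q'(v)} .$$
Comparing coefficients at $*$ shows that $u\in A'$ and $v\in B'$. What remains is $\delta_x+\delta_{p'(v)}=\delta_{p'(u)}+\delta_{q'(v)}$. Since $p'(v)\ne q'(v)$, this gives $q'(v)=x$ and $p'(v)=p'(u)$. By symmetry, $q:B\to B'$ and $q':B'\to B$ are mutually inverse.

For $x,y\in B$, formula (6) for $T^{-1}$ gives $c\,d(q(x),q(y))\ge d(x,y)$. Formula (6) for $T$ then forces $p(x)=p(y)$. So $p$ has a constant value $a'\in A'$ on $B$, and $p'$ has the constant value $a=p'(a')\in A$ on $B'$. Note that $p(a)=a'$.

For $x,y\in B$ and $w\in A$, (6) now gives
$$\rho(x)=c\,d(q(x),a'),\qquad d(x,a)=c\,\rho(q(x)),\qquad d(x,y)=c\,d(q(x),q(y)),\tag{7}$$
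$$d(x,w)=d(x,a)+d(a,w).\tag{8}$$
The analogous identities hold for $T^{-1}$.

If $A=\{a\}$, then $p$ is constant on $M$. In that case $T$ again maps dipoles to dipoles and is standard.

**Step 4: the remaining case is impossible.** Suppose that $A\ne\{a\}$, so that also $A'\ne\{a'\}$. By (8), $a$ is a cut point of $M$. Hence $o$ is a cut point.

We claim that $o\in A$. Suppose that $o\in B$. For $w\in A$, (8) gives $d(w,o)>d(w,a)$, so $o\notin[w,a]$. For $x\in B\setminus\{o\}$, (7) and (5) give
$$d(x,o)+d(o,a)=c\,d(q(x),q(o))+c\,\rho(q(o))>c\,\rho(q(x))=d(x,a),$$
so $o\notin[x,a]$. Thus any two points of $M\setminus\{o\}$ are joined through $a$ by a chain avoiding $o$. This is impossible for a cut point.

So $o\in A$, and by symmetry $o\in A'$. For $x\in B$, formulas (7), (8) and the analogue of (8) for $T^{-1}$ give
$$\rho(x)>d(x,o)\ge d(x,a)=c\,\rho(q(x))>c\,d(q(x),o)\ge c\,d(q(x),a')=\rho(x).$$
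This is a contradiction. Hence $T$ is standard, and $M^*$ is Lipschitz-free rigid. ∎

One additional point is optimal. For example, $\mathcal F(\{0,1,2\})=\ell_1^2$ has eight linear isometries, and only four of them are standard.
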